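\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand\V{{\mathscr V}}
\newcommand\eO{{\mathcal O}}
\newcommand\eF{{\mathcal F}}
\newcommand\eG{{\mathcal G}}
\newcommand\eI{{\mathcal I}}
\newcommand\eN{{\mathcal N}}
\newcommand\eU{{\mathcal U}}
\newcommand\CC{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\pos{{>0}}
\newcommand\cEnd{\mathop{\mathcal E\mathit{nd}}\nolimits}
\DeclareMathOperator{\Pic}{Pic}
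\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\spGr}{spGr}
\DeclareMathOperator{\LG}{LG}
\let\ges\geqslant
\let\les\leqslant
\let\sm\setminus

\begin{document}

\title{Vector bundles which split along a single $q$-ample subvariety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a $q$-ample subvariety, of arbitrary codimension, in a smooth complex projective variety $X$, with $\dim Y-q\ges4$. I prove that the splitting of vector bundles on $X$ can be tested on $Y$ if and only if $H^1(X,L)\to H^1(Y,L)$ is injective for every line bundle $L$. This removes from Halic's splitting criterion the deformations of $Y$, the conditions on their intersections and Picard groups, and the genericity. The number four is optimal. The proof uses Bogomolov's inequality on a torus bundle over $X$.
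\end{abstract}

\maketitle

\section*{Introduction}

A vector bundle \emph{splits} if it is a direct sum of line bundles. Let us say that a subvariety $Y$ of a smooth projective variety $X$ \emph{tests the splitting} if every vector bundle $\V$ on $X$ whose restriction $\V_Y$ splits is itself split.

\begin{question}
Which positive subvarieties of $X$ test the splitting?
\end{question}

Planes in $\PP^n$ do so, by Horrocks \cite{ho}. Bakhtary \cite{ba} treated ample divisors in varieties on which $H^1$ and $H^2$ of all line bundles vanish. Higher codimension was taken up by Halic, first for zero loci of ample vector bundles \cite{hal1}, then for $q$-ample subvarieties \cite{hal}. Following him, we call a $q$-ample subvariety $p^\pos$, where $p=\dim Y-q$, and we call $X$ \emph{$1$-splitting} if $H^1(X,L)=0$ for all $L\in\Pic(X)$.

The main theorem of \cite{hal} states that a vector bundle on a $1$-splitting variety splits if it does so along a \emph{very general} member of a \emph{family} of $2^\pos$ subvarieties. The family must cover an open subset of $X$. Its members and their double intersections must have the same Picard group as $X$, and suitable triple intersections must be non-empty and connected. The numerical condition given there for the intersection pattern is $p\ges2\codim Y+1$, which forces $\codim Y<\frac13\dim X$. For divisors, the later article \cite{hal2} treats very general $3^\pos$ members of base point free systems.

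The answer below involves one subvariety only, and its bound does not depend on the codimension.

\begin{mainthm}
Let $Y\subset X$ be a $q$-ample subvariety, with $q\les\dim Y-4$. Then $Y$ tests the splitting if and only if
\begin{equation}\tag{H}\label{H}
H^1(X,L)\to H^1(Y,L_Y)\ \text{ is injective, for all }L\in\Pic(X).
\end{equation}
In particular, on a $1$-splitting variety every such $Y$ tests the splitting. On an arbitrary $X$, a vector bundle which is trivial along $Y$ is trivial.
\end{mainthm}

The subvariety may be rigid or singular, and $\Pic(X)\to\Pic(Y)$ need not be surjective. Theorem \ref{thm:split} is more general: $1^\pos$ suffices, provided that the restriction to $Y$ is bijective on $H^2(\cdot\,,\QQ)$ and injective on $H^4(\cdot\,,\QQ)$. For zero loci in a $q$-ample bundle of rank $\nu$, the condition $\dim X-q\ges3\nu+1$ of \cite{hal} becomes $\dim X-q\ges\nu+4$. The bundle need not be globally generated, nor the section general.

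The positivity assumption cannot be lowered, even for moving subvarieties.

\begin{mainthm}
The Grassmannian $\Gr(2;8)$ contains an ample subvariety $Y\cong\PP^3$, and carries a non-split vector bundle which splits along all the translates of $Y$. The same happens for a $3^\pos$ subvariety of a symplectic Grassmannian, for which $\Pic(X)\to\Pic(Y)$ is an isomorphism.
\end{mainthm}

Two parts of Halic's theorem are not superseded. One is the range $p=2,3$, when $H^4(X,\QQ)\to H^4(Y,\QQ)$ has a kernel. The other is his conclusion that, for arbitrary $X$, the bundle is a successive extension of line bundles. The examples in section \ref{sct:ex} show that neither has an analogue for a single subvariety.

The method differs from the gluing argument of \cite{hal}. That the second Chern class detects splitting goes back to Elencwajg and Forster \cite{ef}, for $\PP^n$. Yu \cite{yu} recently proved a criterion of this kind for uniform bundles on toric varieties. Like ours, his proof compares the Harder--Narasimhan slopes with the splitting type by means of Bogomolov's inequality; it requires the differences of consecutive summands to be nef. We have no such ordering, and the new step is to apply the inequality on a torus bundle over $X$.

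Throughout, $X$ is a smooth, irreducible, complex projective variety of dimension $n\ges2$. We write $N^1(X)$ for the lattice of line bundles modulo numerical equivalence $\equiv$, $\rho$ for its rank, and $\|\cdot\|$ for an arbitrary norm on such lattices. The subvariety $Y$ is always an integral local complete intersection of dimension $1\les d<n$, with ideal $\eI_Y$ and normal bundle $\eN_{Y/X}$.

\setcounter{tocdepth}{1}\tableofcontents
\setcounter{section}{-1}

\section{Prologue: why a torus bundle?}

This section is only motivation. Suppose that $\V_Y\cong\bigoplus_iL_i|_Y$, with $L_i\in\Pic(X)$. For a $4^\pos$ subvariety, the Lefschetz theorem gives $2\ch_2(\V)\equiv\sum L_i^2$.

If $\rho=1$, there are two opposite inequalities. The positivity of $Y$ implies that $\V$ is at most as unstable as $\bigoplus L_i$. Bogomolov's inequality implies that it is at least as unstable. So we are in the case of equality, which is rigid.

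If $\rho>1$, the second inequality is lost, because the Hodge index inequality for the $L_i$ is in general strict. One would like a surface on which the intersection form of $N^1(X)$ has rank one. For $X=\PP^a\times\PP^b$ with $a,b\ges2$, a general plane in the $\CC^*$-bundle $\PP^{a+b+1}\sm(\PP^a\sqcup\PP^b)\to X$ is such a surface. The condition $a,b\ges2$ says exactly that $X$ is $1$-splitting.

We will see that \eqref{H} always provides such surfaces asymptotically. The limit is needed because the Cox ring of $X$ may not be finitely generated.

\section{$p^\pos/q$-ample subvarieties}\label{sct:pos}

\subsection{Definition and first properties}

A line bundle $L$ is \emph{$q$-ample} if $H^t(\eF\otimes L^j)=0$ for every coherent sheaf $\eF$, $t>q$, and $j\gg0$. For a vector bundle one uses symmetric powers.

\begin{definition}[{\cite[\S1.1]{hal}; for $p=d$, see \cite{ot}}]\label{def:p}
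The subvariety $Y$ is \emph{$p^\pos$}, or \emph{$(d-p)$-ample}, if the following equivalent conditions hold:
\begin{enumerate}
\item[(i)] $H^t(X,\eF\otimes\eI_Y^j)=0$, for every vector bundle $\eF$, $t\les p$, and $j\gg0$;
\item[(ii)] the exceptional divisor $E$ of the blow-up of $Y$ is $(n-p-1)$-ample;
\item[(iii)] $\eN_{Y/X}$ is $(d-p)$-ample, and the cohomological dimension $\cd(X\sm Y)$ is at most $n-p-1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lm:top}
{\rm(i)} If $Y$ is $p^\pos$, then $H^t(X,\QQ)\to H^t(Y,\QQ)$ is bijective for $t<p$ and injective for $t=p$.

\noindent{\rm(ii)} If $H^1(X,\QQ)\to H^1(Y,\QQ)$ is injective, so is $H^1(X,\eO_X)\to H^1(Y,\eO_Y)$.

\noindent{\rm(iii)} If $H^2(X,\QQ)\to H^2(Y,\QQ)$ is bijective, then $N^1(X)\to N^1(Y)$ is injective, and the first Chern class of any line bundle on $Y$ is the restriction of an element of $N^1(X)_\QQ\subset H^2(X,\QQ)$.
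\end{lemma}

\begin{proof}
(i) We argue as in \cite[Corollary 5.2]{ot}. The algebraic de Rham complex gives $H^t(X\sm Y,\CC)=0$ for $t\ges2n-p$. By duality, $H^t(X,Y;\CC)=0$ for $t\les p$.

(ii), (iii) Let $\tilde Y\to Y$ be a resolution. The pull-backs from $H^t(X,\QQ)$ to $Y$ and to $\tilde Y$ have the same kernel \cite[Proposition 8.2.7]{de}. Hence $H^t(X,\QQ)\to H^t(\tilde Y,\QQ)$ is an injective morphism of Hodge structures, for $t=1$ and $t=2$ respectively. The claims follow, the last one by the Lefschetz theorem on $(1,1)$-classes.
\end{proof}

\subsection{Admissible subvarieties}

Apart from its topological consequences, we need very little positivity.

\begin{definition}\label{def:adm}
We call $Y$ \emph{admissible} if $N^1(X)\to N^1(Y)$ is injective and one of the following holds:
\begin{enumerate}
\item[(a)] $Y$ is $1^\pos$;
\item[(b)] $\eN_{Y/X}$ is generically globally generated, and $\pi_1(Y)\to\pi_1(X)$ is surjective.
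\end{enumerate}
\end{definition}

\begin{lemma}\label{lm:flat}
Let $Y$ be admissible and $\eF$ be a unitary flat bundle on $X$. Then $H^0(X,\eF)\to H^0(Y,\eF_Y)$ is surjective. In particular, $\Pic(X)\to\Pic(Y)$ is injective.
\end{lemma}

\begin{proof}
A holomorphic section of $\eF_Y$ is parallel, by the maximum principle on a resolution of $Y$. In case (b), it therefore extends to $X$. In case (a), it extends to a parallel section on an analytic neighbourhood of $Y$. By GAGA it extends to $\eF/\eI_Y^j\eF$ for all $j$, and then to $X$ by \ref{def:p}(i).

A line bundle which is trivial on $Y$ is numerically trivial, so it is unitary flat. Hence it has a non-zero section, and is trivial.
\end{proof}

\begin{lemma}\label{lm:gamma}
Let $Y$ be admissible, and fix a finite subset of $N^1(X)_\QQ\subset N^1(Y)_\QQ$. There is a linear form $\gamma:N^1(Y)_\QQ\to\QQ$, injective on this subset, with $\gamma(N^1(X))=\ZZ$, and there is $c>0$, such that:
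\begin{enumerate}
\item[\rm(i)] if $\ell\in\Pic(Y)$ and $H^0(Y,\Sym^j\eN_{Y/X}^\vee\otimes\ell)\neq0$ for some $j\ges0$, then $\gamma(\ell)\ges c\|\ell\|$;
\item[\rm(ii)] if $L\in\Pic(X)$ and $H^0(X,L)\neq0$, then $\gamma(L)\ges c\|L\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pseudo-effective cone of an integral projective variety contains no line, as one sees on a resolution. So the linear forms which are positive on its non-zero elements make up a non-empty open set; call them \emph{positive}.

In case (a), the exceptional divisor $E$ is a projective bundle over $Y$, so it is integral, of dimension $n-1$. The line bundle $\eO_E(E)$ is $(n-2)$-ample. By Totaro's theorem \cite[Theorem 9.1]{to}, this means that $\xi:=\eO_E(-E)$ is not pseudo-effective. Hence the positive forms $\gamma$ on $N^1(E)_{\mathbb R}$ with $\gamma(\xi)<0$ make up a non-empty open set. Under the hypothesis of (i), the class $\ell+j\xi$ is effective on $E$. Thus, for some $c>0$ independent of $\ell$ and $j$,
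$$
\gamma(\ell)=\gamma(\ell+j\xi)-j\gamma(\xi)\ges c\|\ell+j\xi\|+c\|j\xi\|\ges c\|\ell\|.
$$
In case (b), $\Sym^j\eN_{Y/X}^\vee$ is a subsheaf of a trivial bundle. So $\ell$ is effective, and any positive form on $N^1(Y)_{\mathbb R}$ satisfies (i).

In both cases, choose $\gamma$ rational and outside finitely many hyperplanes, and rescale it. For (ii), note that a non-zero section of $L$ vanishes to a finite order $j$ along $Y$. Its \emph{leading term} is a non-zero section of $L\otimes\eI_Y^j/\eI_Y^{j+1}=\Sym^j\eN_{Y/X}^\vee\otimes L_Y$.
\end{proof}

For a coherent sheaf $\eF$ on $X$, we write $\gamma(\eF):=\gamma(\det\eF)$.

\begin{lemma}\label{lm:polygon}
Let $\gamma$ be as above. Suppose $\V_Y=\ell_1\oplus\dots\oplus\ell_r$, where the numbers $\kappa_i:=\gamma(\ell_i)$ are non-increasing. Then every subsheaf $\eF\subset\V$ of rank $j$ satisfies
$$
\gamma(\eF)\les\kappa_1+\dots+\kappa_j.
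$$
If $\eF$ is a subbundle and equality holds, then $\eF_Y$ is a direct summand of $\V_Y$, and is a sum of line bundles of degrees $\kappa_1,\dots,\kappa_j$.
\end{lemma}

\begin{proof}
We have $\bigwedge^j\V_Y=\bigoplus_{|I|=j}\ell_I$, with $\ell_I=\bigotimes_{i\in I}\ell_i$. The leading term along $Y$ of $\det\eF\to\bigwedge^j\V$ has a non-zero component in some $\Sym^b\eN_{Y/X}^\vee\otimes\ell_I\otimes\det\eF^{-1}$. So $\gamma(\eF)\les\gamma(\ell_I)\les\kappa_1+\dots+\kappa_j$.

If $\eF$ is a subbundle, then $b=0$. If moreover equality holds, $\ell_I\otimes\det\eF^{-1}$ is numerically trivial by \ref{lm:gamma}(i), so this component vanishes nowhere. It is the determinant of the projection $\eF_Y\to\bigoplus_{i\in I}\ell_i$, which is therefore an isomorphism.
\end{proof}

\section{Bogomolov's inequality on a torus bundle}\label{sct:torus}

In this section, $\gamma:N^1(X)\to\ZZ$ is any surjective homomorphism satisfying \ref{lm:gamma}(ii). Slopes and stability on $X$ refer to $\gamma$; this is stability for a movable curve class, as in \cite{gkp}.

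\subsection{Tools}\label{ssct:tools}

We use the following results. In (T2)--(T4), $Z$ is smooth and projective, of dimension $m\ges2$, and $Q,H$ are nef $\QQ$-divisors on it.

\begin{enumerate}
\item[(T1)] \emph{Fujita approximation} \cite[Theorems 2.13 and 3.5]{lm}. Let $W_\bullet$ be a graded linear series on an $m$-dimensional projective variety, such that the map defined by $W_k$ is birational onto its image for all $k\gg0$. Then $\vol(W_\bullet):=\lim m!\dim W_k/k^m$ exists and is positive. The degree of the image, divided by $k^m$, converges to it.
\item[(T2)] \emph{The inequalities of Siu and Hodge.} One has $\vol(Q-H)\ges Q^m-mQ^{m-1}H$ \cite[Theorem 2.2.15, Example 2.2.33]{laz}. For every divisor $D$, one has $(D^2Q^{m-2})\,Q^m\les(DQ^{m-1})^2$.
\item[(T3)] \emph{Bogomolov's inequality} \cite[Theorem 3.2]{la}. If a torsion free sheaf $\eG$ is stable for the curve class $QH^{m-2}\not\equiv0$, then
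$$2\ch_2(\eG)H^{m-2}\les c_1(\eG)^2H^{m-2}/\rk\eG.$$
\item[(T4)] \emph{The case of equality} \cite{uy}, \cite[Ch.~IV, \S4]{ko}. If in (T3) $Q=H$ is ample, $\eG$ is locally free, and equality holds, then $\cEnd\eG$ is unitary flat.
\end{enumerate}

\subsection{The torus bundle and its models}

Choose line bundles $L_0,\dots,L_{\rho-1}$ whose classes are a basis of $N^1(X)$, with $\gamma(L_0)=1$ and $\gamma(L_i)=0$ for $i>0$. Let $\Lambda\subset\Pic(X)$ be the group they generate, and $\Lambda_0:=\Lambda\cap\Ker\gamma$. Define
$$
\bar U:=\mathrm{Proj}\,\Sym(\eO_X\oplus L_1\oplus\dots\oplus L_{\rho-1}),\qquad m:=\dim\bar U=n+\rho-1,
$$
and let $\pi:U\to X$ be the complement of the coordinate hyperplanes in $\bar U$. It is a torus bundle, with $\pi_*\eO_U=\bigoplus_{\chi\in\Lambda_0}\chi$ and $\Pic(U)=\Pic(X)/\Lambda_0$. Thus $\gamma$ induces a homomorphism $\deg:\Pic(U)\to\ZZ$. Put $\eO_U(1):=\pi^*L_0$ and
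$$
R_k:=H^0(U,\eO_U(k))=\bigoplus_{L\in\Lambda,\ \gamma(L)=k}H^0(X,L).
$$
So $R=\bigoplus_{k\ges0}R_k$ is the Cox ring of $\Lambda$, graded by $\gamma$.

The line bundles contributing to $R_k$ have norm $O(k)$. Hence the elements of $R_k$ have poles of order $O(k)$ along $\bar U\sm U$, and $R_\bullet$ is a graded linear series on $\bar U$. For all large $k$ there is $L\in\Lambda$ of degree $k$ such that $L,LL_1,\dots,LL_{\rho-1}$ are very ample. So there is $k_0$ such that $R_k$ generates $\eO_U(k)$ and embeds $U$, for all $k\ges k_0$. Let $e:=\vol(R_\bullet)>0$.

From now on, $k$ runs through the multiples of $k_0$. Let $Z_k\to\bar U$ be a resolution of the base ideal of $R_k$ which is an isomorphism over $U$, and let $f:Z_k\to X$ be the projection. Denote by $kQ_k$ the free part of $R_k$ on $Z_k$. Then $Q_k$ is a nef $\QQ$-divisor, and (T1) gives
\begin{equation}\label{eq:e}
\lim_{k\to\infty}Q_k^m=e.
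\end{equation}

For a birational morphism $Z\to\bar U$, with $Z$ smooth and projective, and a $\QQ$-divisor $D$ on $Z$, let $\deg D$ be the degree of the restriction to $U$ of its push-forward. Thus $\deg Q_k=1$ and $\deg f^*L=\gamma(L)$. We have
\begin{equation}\label{eq:vol}
\vol(D)\les e\,(\deg D)^m,\quad\text{if }\deg D>0.
\end{equation}
Indeed, we may assume that $D$ is integral. After a twist by a numerically trivial line bundle on $X$, its push-forward restricts to $\eO_U(\deg D)$. Then $H^0(Z,lD)\subset R_{l\deg D}$ for all $l$.

\subsection{Degrees on the models}

The next estimate is uniform in the divisor. The argument is modelled on the proof of the differentiability of the volume in \cite{bfj}.

\begin{lemma}\label{lm:nef}
Let $\varepsilon>0$. For $k\gg0$, every nef divisor $M$ with $\deg M>0$, on any smooth projective birational model over $Z_k$, satisfies
$$|MQ_k^{m-1}-e\deg M|\les\varepsilon\deg M.$$
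\end{lemma}

\begin{proof}
Rescale so that $\deg M=1$, and put $x:=MQ_k^{m-1}$. For rational $0<t<1$, nefness, (T2) and \eqref{eq:vol} give
$$
Q_k^m+mtx\les\vol(Q_k+tM)\les e(1+t)^m,\qquad
Q_k^m-mtx\les\vol(Q_k-tM)\les e(1-t)^m.
$$
Hence
$$
\frac{Q_k^m-e(1-t)^m}{mt}\les x\les\frac{e(1+t)^m-Q_k^m}{mt}.
$$
Take first $t$ small and then $k$ large, using \eqref{eq:e}.
\end{proof}

\begin{lemma}\label{lm:sub}
For a vector bundle $\V$ on $X$, there is a constant $C$ with the following property. Given $\varepsilon>0$, for $k\gg0$ every saturated subsheaf $\eF\subset f^*\V$ on $Z_k$ satisfies
$$|c_1(\eF)Q_k^{m-1}-e\deg\eF|\les\varepsilon\,(C-\deg\eF).$$
\end{lemma}

\begin{proof}
Take $A$ ample on $X$, such that $A$ and all the $\bigwedge^j\V^\vee\otimes A$ are globally generated. For $j=\rk\eF$, the image of $f^*\bigwedge^j\V^\vee\to\det\eF^{-1}$ is $\mathfrak a\cdot\det\eF^{-1}$, where the ideal $\mathfrak a$ vanishes in codimension at least two. Let $g$ be a resolution of $\mathfrak a$, on which it becomes $\eO(-B)$. Then $B$ is $g$-exceptional and $g^*(f^*A-c_1(\eF))-B$ is globally generated. Therefore
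$$M:=g^*(2f^*A-c_1(\eF))-B$$
is nef, of degree $2\gamma(A)-\deg\eF>0$, and $MQ_k^{m-1}=(2f^*A-c_1(\eF))Q_k^{m-1}$. Apply lemma \ref{lm:nef} to $M$ and to $2f^*A$, and set $C=4\gamma(A)$.
\end{proof}

\begin{lemma}\label{lm:initial}
Let $\eG$ be a torsion free sheaf on $X$. For every subsheaf $\eF\subset\pi^*\eG$, there is a subsheaf $\eF^\circ\subset\eG$ of the same rank, with $\gamma(\eF^\circ)\ges\deg\eF$.
\end{lemma}

\begin{proof}
Let $X^\circ$ be the locus where $\eG$ is locally free; its complement has codimension at least two. Write $j=\rk\eF$ and $\det\eF=\pi^*L$. The inclusion gives a non-zero, generically decomposable element
$$
\tau=\sum_\chi\tau_\chi\in H^0\big(\pi^{-1}X^\circ,\pi^*(\textstyle\bigwedge^j\eG\otimes L^{-1})\big)
=\displaystyle\bigoplus_{\chi\in\Lambda_0}H^0\big(X^\circ,\textstyle\bigwedge^j\eG\otimes L^{-1}\chi\big).
$$
Order $\Lambda_0$ lexicographically, and let $\tau_\chi$ be the highest non-zero component. The highest terms of the Pl\"ucker relations for $\tau$ are the Pl\"ucker relations for $\tau_\chi$. So $\tau_\chi$ is decomposable, and defines a saturated subsheaf $\eF^\circ\subset\eG$ of rank $j$. Outside codimension two, $\tau_\chi$ is a non-zero map $L\chi^{-1}\to\det\eF^\circ$. Hence $\gamma(\eF^\circ)\ges\gamma(L)=\deg\eF$.
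\end{proof}

\subsection{The inequality and its equality case}

Every vector bundle $\V$ on $X$ has a filtration
\begin{equation}\label{eq:filt}
0=\eF_0\subset\eF_1\subset\dots\subset\eF_s=\V
\end{equation}
whose quotients $\eG_a:=\eF_a/\eF_{a-1}$ are torsion free and stable, with ranks $r_a$ and slopes $\mu_1\ges\dots\ges\mu_s$. Indeed, the degrees of the subsheaves of $\V$ are integers bounded from above. One takes for $\eG_a$ a saturated subsheaf of $\V/\eF_{a-1}$ of maximal slope, and of minimal rank among these.

\begin{proposition}\label{prop:bog}
{\rm(i)} One has
$$\limsup_{k\to\infty}\ 2\ch_2(f^*\V)\,Q_k^{m-2}\ \les\ e\sum_ar_a\mu_a^2.$$
The inequality is strict unless all the $\eF_a$ are subbundles.

\noindent{\rm(ii)} If the $\eF_a$ are subbundles and $2\ch_2(\V)\equiv\sum_ac_1(\eG_a)^2/r_a$, then all the $\cEnd\eG_a$ are unitary flat.
\end{proposition}

\begin{proof}
Write $Q=Q_k$. Let $\eF'_a\subset f^*\V$ be the saturated subsheaf extending $\pi^*\eF_a$, and $\eG'_a:=\eF'_a/\eF'_{a-1}$. Lemma \ref{lm:sub} yields
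\begin{equation}\label{eq:slopes}
\lim_{k\to\infty}c_1(\eG'_a)Q^{m-1}=e\,r_a\mu_a.
\end{equation}

\noindent\emph{Claim.} For $k\gg0$, the sheaves $\eG'_a$ are stable for $Q^{m-1}$.

Let $\eF'_{a-1}\subset\eF\subset\eF'_a$ be saturated, with $\eF/\eF'_{a-1}$ of rank $0<j<r_a$. Put
$$
D:=r_ac_1(\eF/\eF'_{a-1})-jc_1(\eG'_a)=r_ac_1(\eF)-jc_1(\eF'_a)-(r_a-j)c_1(\eF'_{a-1}).
$$
By lemma \ref{lm:initial} and the stability of $\eG_a$, the integer $\deg D$ is at most $-1$. Apply lemma \ref{lm:sub} to the three terms of $D$. This gives
$$DQ^{m-1}\les e\deg D+\varepsilon(C'-\deg D),$$
where $C'\ges0$ depends only on \eqref{eq:filt}. The right hand side is negative once $\varepsilon(C'+1)<e$. This proves the claim.
\smallskip

(i) Fix $x\in X$ and $u\in U$ over it. Let $b_a$ be the vanishing order at $x$ of $\det\eF_a\to\bigwedge^{\rk\eF_a}\V$. Then $b_0=b_s=0$. If $b_a=0$, this map defines a section of the Grassmann bundle near $x$, so the saturated subsheaf $\eF_a$ is a subbundle at $x$.

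Let $\tilde Z\to Z_k$ be the blow-up of $u$, with exceptional divisor $T$; we omit pull-backs from the notation. We use two polarizations on $\tilde Z$, a device borrowed from \cite{la}. The second one is
$$H:=Q-\eta T,\quad\text{where }\eta:=1/k_0.$$
It is nef, for every $k$. Indeed, given an integral curve $\Gamma\subset Z_k$ through $u$, some $\sigma\in R_{k_0}$ vanishes at $u$ but not on $\Gamma$. Then $\sigma^{k/k_0}\in H^0(Z_k,kQ)$ shows that $Q\Gamma\ges\eta\,\mathrm{mult}_u\Gamma$. The other curves on $\tilde Z$ clearly have non-negative degree.

The product of $T$ with any class of positive codimension coming from $Z_k$ vanishes. Therefore
$$QH^{m-2}=Q^{m-1},\qquad T^2H^{m-2}=-\eta^{m-2}.$$
Let $\tilde\eG_a$ be the quotients of the saturated filtration induced on the pull-back of $\V$ to $\tilde Z$. They agree with $\eG'_a$ outside $T$, and $c_1(\tilde\eG_a)=c_1(\eG'_a)+(b_a-b_{a-1})T$. By the claim, they are stable for $QH^{m-2}$. Now (T3) and the Hodge inequality give
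\begin{align*}
2\ch_2(f^*\V)Q^{m-2}&=\sum_a2\ch_2(\tilde\eG_a)H^{m-2}
\les\sum_a\frac{c_1(\eG'_a)^2Q^{m-2}-\eta^{m-2}(b_a-b_{a-1})^2}{r_a}\\
&\les\sum_a\frac{(c_1(\eG'_a)Q^{m-1})^2}{r_a\,Q^m}-\eta^{m-2}\sum_a\frac{(b_a-b_{a-1})^2}{r_a}.
\end{align*}
The first sum tends to $e\sum r_a\mu_a^2$, by \eqref{eq:e} and \eqref{eq:slopes}. The subtracted term is independent of $k$, and it is positive unless all the $b_a$ vanish. Since $x$ is arbitrary, (i) follows.
\smallskip

(ii) Fix $k\gg0$ and an ample divisor $B$ on $Z_k$. The bundles $\eG'_a=f^*\eG_a$ remain stable for the ample class $\omega=Q+tB$, with $t>0$ small and rational. Indeed, the $Q^{m-1}$-slopes of their subsheaves lie in a discrete set, and the degrees of the subsheaves for each $Q^{m-1-i}B^i$ are bounded from above.

By hypothesis, the sum of the inequalities (T3) for the $f^*\eG_a$ and $\omega$ is an equality. So each of them is, and $f^*\cEnd\eG_a$ is unitary flat by (T4). As $Z_k$ is birational to a projective bundle over $X$, we have $\pi_1(Z_k)=\pi_1(X)$ and $f_*\eO_{Z_k}=\eO_X$. Hence $\cEnd\eG_a$ is unitary flat.
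\end{proof}

\subsection{The limit of the intersection forms}

This is the place where \eqref{H} enters.

\begin{proposition}\label{prop:form}
Let $Y$ be admissible and $\gamma$ be as in lemma \ref{lm:gamma}. If \eqref{H} holds, or if $\rho=1$, then
$$\lim_{k\to\infty}(f^*D)^2Q_k^{m-2}=e\,\gamma(D)^2,\quad\text{for all }D\in N^1(X)_\QQ.$$
\end{proposition}

\begin{proof}
For $\rho=1$, we have $Z_k=X$ and $Q_k=L_0$, and the statement is obvious. Assume $\rho\ges2$; then $d\ges2$ and $n\ges3$. By polarization, it suffices to treat a very ample $D=A\in\Lambda$. Put $a:=\gamma(A)$. The Hodge inequality, \eqref{eq:e} and lemma \ref{lm:nef} give $\limsup\,(f^*A)^2Q_k^{m-2}\les ea^2$.

For the opposite bound, take general sections $x_1,x_2$ of $A$. They form a regular sequence on both $X$ and $Y$, and their common zero locus $X'\subset X$ is smooth and irreducible. Let $R'_\bullet$ be the restriction of $R_\bullet$ to $U':=\pi^{-1}X'$, and $Z'_k$ be the closure of $U'$ in $Z_k$. Intersect successively with the divisors of $f^*x_1$ and $f^*x_2$, discarding each time the components which miss $U$. Since $f^*A$ and $Q_k$ are nef, we obtain
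$$(f^*A)^2Q_k^{m-2}\ges Z'_k\cdot Q_k^{m-2}.$$
By (T1), the right hand side converges to $e':=\vol(R'_\bullet)$. It remains to prove that $e'=ea^2$.

Denote by $h_M(t)$ the Hilbert series of a graded vector space $M$. For $t\to1^-$, we have
\begin{equation}\label{eq:hilb}
h_R(t)\sim e(1-t)^{-m-1},\qquad h_{R'}(t)\sim e'(1-t)^{-m+1}.
\end{equation}
Consider also $S:=\bigoplus_{L\in\Lambda}H^0(Y,L_Y)$, graded by $\gamma$. By \ref{lm:gamma}(i), the line bundles contributing to $S_k$ have norm at most $k/c$. There are $O(k^{\rho-1})$ of them, each with $O(k^d)$ independent sections. Hence $h_S(t)=O\big((1-t)^{-d-\rho}\big)$.

The sequence $x_1,x_2$ is regular on $R$: the quotient $R/x_1R$ embeds into $\bigoplus_LH^0(\{x_1=0\},L)$, on which $x_2$ is injective. For the same reason it is regular on $S$. Let $K$ be the kernel of the surjection $R/(x_1,x_2)\to R'$. The Koszul complex of $x_1,x_2$ identifies its $L$-component with
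$$
K_L=\Ker\big(H^1(X,LA^{-2})\xrightarrow{(x_1,x_2)}H^1(X,LA^{-1})^{\oplus2}\big).
$$
By \eqref{H}, $K_L$ embeds into the analogous kernel on $Y$. By the Koszul complex on $Y$, the latter is a subspace of the $L$-component of $S/(x_1,x_2)$. Consequently, for $0<t<1$,
$$
0\les h_K(t)\les(1-t^a)^2h_S(t)=O\big((1-t)^{-(d+\rho-2)}\big).
$$
Since $d+\rho-2<m-1$, we deduce
$$h_{R'}(t)=(1-t^a)^2h_R(t)-h_K(t)\sim ea^2(1-t)^{-m+1}.$$
Comparison with \eqref{eq:hilb} gives $e'=ea^2$.
\end{proof}

\section{The splitting criterion}\label{sct:crit}

We first treat an individual bundle, under a hypothesis on its second Chern character.

\begin{theorem}\label{thm:ch2}
Let $Y$ be admissible, and $\V$ be a vector bundle on $X$ with $\V_Y=\ell_1\oplus\dots\oplus\ell_r$. Suppose that there are $\lambda_i\in N^1(X)_\QQ$ such that
$$\lambda_i|_Y\equiv\ell_i\quad\text{and}\quad2\ch_2(\V)\equiv\lambda_1^2+\dots+\lambda_r^2.$$
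Assume that \eqref{H} holds, or that $\rho=1$, or that all the $\lambda_i$ vanish. Then $\V$ has a filtration by subbundles, with invertible quotients, whose restriction to $Y$ is split. If \eqref{H} holds, $\V$ splits.
\end{theorem}

\begin{proof}
Choose $\gamma$ as in lemma \ref{lm:gamma}, injective on $\{\lambda_1,\dots,\lambda_r\}$, and order the summands so that $\kappa_i=\gamma(\lambda_i)$ is non-increasing. Take a filtration \eqref{eq:filt}, and let $\mu'_1\ges\dots\ges\mu'_r$ be the slopes $\mu_a$, each repeated $r_a$ times.
\smallskip

\noindent\emph{Step 1: the $\eF_a$ are subbundles, and $\mu'_i=\kappa_i$.}
We have
$$\lim_{k\to\infty}2\ch_2(f^*\V)Q_k^{m-2}=e\sum\kappa_i^2.$$
This follows from proposition \ref{prop:form} in the first two cases, and is trivial in the third. So proposition \ref{prop:bog}(i) gives $\sum\kappa_i^2\les\sum{\mu'_i}^2$.

On the other hand, the numbers $\delta_a:=\kappa_1+\dots+\kappa_{\rk\eF_a}-\gamma(\eF_a)$ are non-negative by lemma \ref{lm:polygon}, and $\delta_s=0$. Summation by parts yields
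$$
\sum_i\kappa_i^2-\sum_i{\mu'_i}^2=\sum_i(\kappa_i-\mu'_i)^2+2\sum_{a<s}(\mu_a-\mu_{a+1})\delta_a\ges\sum_i(\kappa_i-\mu'_i)^2.
$$
Hence $\mu'_i=\kappa_i$ for all $i$. Equality holds in \ref{prop:bog}(i), so the $\eF_a$ are subbundles.
\smallskip

\noindent\emph{Step 2: the $\eG_a$ are line bundles.}
All the $\delta_a$ vanish. By lemma \ref{lm:polygon}, each $(\eF_a)_Y$ is a direct summand of $\V_Y$, so the filtration is split on $Y$. By the same lemma and the Krull--Schmidt theorem \cite{at}, $(\eG_a)_Y$ is a sum of some of the $\ell_i$, all of degree $\mu_a$. The corresponding classes $\lambda_i$ coincide, by the choice of $\gamma$. They equal $c_1(\eG_a)/r_a$, because $N^1(X)\to N^1(Y)$ is injective. Thus
$$\sum_ac_1(\eG_a)^2/r_a\equiv\sum_i\lambda_i^2\equiv2\ch_2(\V).$$
By proposition \ref{prop:bog}(ii), $\cEnd\eG_a$ is unitary flat. By lemma \ref{lm:flat}, every endomorphism of $(\eG_a)_Y$ extends to $X$. But $\eG_a$ is stable, so its endomorphisms are scalars. Since $(\eG_a)_Y$ splits, $r_a=1$.
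\smallskip

\noindent\emph{Step 3: the splitting.}
Assume \eqref{H} and, inductively, that $\eF_{a-1}\cong\bigoplus_{b<a}\eG_b$. The class of the extension $\eF_a$ lies in $\bigoplus_{b<a}H^1(X,\eG_b\otimes\eG_a^{-1})$. It restricts to zero on $Y$, so it vanishes.
\end{proof}

\begin{theorem}\label{thm:split}
Let $Y\subset X$ be $4^\pos$. More generally, let $Y$ satisfy {\rm(a)} or {\rm(b)} of definition \ref{def:adm}, and assume that $H^t(X,\QQ)\to H^t(Y,\QQ)$ is bijective for $t=2$ and injective for $t=4$. Then:
\begin{enumerate}
\item[\rm(i)] $Y$ tests the splitting if and only if \eqref{H} holds;
\item[\rm(ii)] a vector bundle which is trivial along $Y$ is trivial;
\item[\rm(iii)] if $\rho=1$, a vector bundle which splits along $Y$ is a successive extension of line bundles.
\end{enumerate}
\end{theorem}

\begin{proof}
By lemma \ref{lm:top}, a $4^\pos$ subvariety satisfies the general hypothesis, and the latter implies that $Y$ is admissible. Let $\V_Y=\bigoplus\ell_i$. The same lemma provides $\lambda_i\in N^1(X)_\QQ$ restricting to $c_1(\ell_i)$. The class $2\ch_2(\V)-\sum\lambda_i^2$ restricts to zero in $H^4(Y,\QQ)$, so it vanishes. Theorem \ref{thm:ch2} now gives (iii) and the sufficiency in (i).

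If $\V_Y$ is trivial, the $\lambda_i$ vanish and theorem \ref{thm:ch2} applies again. The line bundles $\eG_a$ are trivial, by lemma \ref{lm:flat}. In both cases (a) and (b), $H^1(X,\QQ)$ injects into $H^1(Y,\QQ)$. So $H^1(X,\eO_X)$ injects into $H^1(Y,\eO_Y)$, and the argument of Step 3 proves (ii).

Finally, suppose that $Y$ tests the splitting, and that $\alpha\in H^1(X,L)$ restricts to zero. The corresponding extension $0\to L\to\V\to\eO_X\to0$ splits along $Y$, so $\V$ is a sum of two line bundles. As $\Pic(X)\to\Pic(Y)$ is injective, $\V\cong L\oplus\eO_X$. Then $h^0(\V)=h^0(L)+1$, so $1\in H^0(\eO_X)$ lifts to $\V$ and $\alpha=0$.
\end{proof}

\begin{remark}
For $4^\pos$ subvarieties, the theorem holds over any algebraically closed field of characteristic zero, by the Lefschetz principle. Note that \eqref{H} is unaffected by extensions of such fields, being a constructible condition on each component of the Picard scheme.
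\end{remark}

\section{Splitting along zero loci and along sources of $G_m$-actions}

We return to the two classes of subvarieties studied in \cite{hal}.

\begin{corollary}
Let $\eN$ be a $q$-ample vector bundle of rank $\nu$ on $X$, with $n-q\ges\nu+4$. Let $Y$ be the zero locus of any section of $\eN$, integral and of codimension $\nu$. Then the conclusions of theorem \ref{thm:split} hold.
\end{corollary}

\begin{proof}
The blow-up of $Y$ embeds into the bundle of lines in $\eN$, and $\eO(E)$ is the restriction of $\eO(-1)$. For $j\ges0$, the only non-zero direct image of $\eO(-\nu-j)$ is $\Sym^j\eN\otimes\det\eN$, in degree $\nu-1$. So $\eO(-1)$ is $(q+\nu-1)$-ample (cf.\ \cite[\S4]{ot}, \cite[\S3.1]{hal}), and $Y$ is $(n-\nu-q)^\pos$.
\end{proof}

Now let $Y$ be the source of a non-trivial $G_m$-action on a rational homogeneous variety $X$. The open Bia{\l}ynicki-Birula cell $Y^+$ is an affine space bundle over $Y$ \cite{bb}. The criterion in \cite[\S6]{hal} assumes $\codim(X\sm Y^+)\ges2\codim Y+2\ges6$ and a transversality condition, and it uses a very general translate of $Y$.

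\begin{corollary}
If $X$ is $1$-splitting and $\codim(X\sm Y^+)\ges3$, then $Y$ tests the splitting.
\end{corollary}

\begin{proof}
Since $X$ is homogeneous and simply connected, \ref{def:adm}(b) holds. Moreover, $H^t(X,\QQ)\cong H^t(Y^+,\QQ)\cong H^t(Y,\QQ)$ for $t\les4$.
\end{proof}

\section{Optimality of the hypotheses}\label{sct:ex}

\subsection{Subvarieties which lift to a principal bundle}

Let $\hat X$ be the formal completion of $X$ along $Y$. By formal duality \cite[Ch.~III, 3.1, 3.3 and 3.4]{hart}, one has $\cd(X\sm Y)\les n-4$ if and only if, for all vector bundles $\eF$, the map $H^t(X,\eF)\to H^t(\hat X,\eF)$ is bijective for $t\les2$ and injective for $t=3$. It suffices to check this for $\eF=\omega_X\otimes A^j$, with $A$ ample and $j\gg0$.

\begin{lemma}\label{lm:cd}
Let $M$ be a smooth projective variety on which $H^1$ and $H^2$ of all line bundles vanish. Let $P\subset M$ be open, with complement of codimension at least two, and let $\varpi:P\to X$ be a principal bundle under a connected semisimple group $G$. Suppose that the inclusion of a smooth subvariety $Y\subset X$ lifts to $P$, and that $\cd(M\sm Y)\les\dim M-4$. Then $\cd(X\sm Y)\les n-4$.
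\end{lemma}

\begin{proof}
Let $F$ be a line bundle on $X$ without higher cohomology, and extend $\varpi^*F$ to a line bundle $\bar F$ on $M$. By hypothesis, $H^t(\hat M,\bar F)=0$ for $t=1,2$, and $B:=H^0(\hat M,\bar F)=H^0(P,\varpi^*F)$ is finite dimensional.

Locally on $Y$, the sheaf $\eO_{\hat M}$ is a ring of formal power series over $\eO_{\hat X}$. Hence the relative de Rham complex $\bigwedge^\bullet\mathfrak g^\vee\otimes\bar F_{\hat M}$, where $\mathfrak g=\mathrm{Lie}(G)$, is a resolution of $F_{\hat X}$. Its hypercohomology spectral sequence gives $H^t(\hat X,F)=H^t(\mathfrak g,B)$ for $t\les2$. For $t=0$ this is $B^G=H^0(X,F)$. For $t=1,2$ it vanishes, by Whitehead's lemmas. The condition for $t=3$ is empty.
\end{proof}

\subsection{Grassmannians}

The next two examples prove the second theorem of the introduction. Both ambient varieties are $1$-splitting, and $\eU$ denotes the tautological subbundle.

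\begin{example}
Let $d\ges3$, $W=\CC^2\otimes\CC^{d+1}$, and $X=\Gr(2;W)$. Embed $Y=\PP^d$ by $y\mapsto\CC^2\otimes y$. Then $\eU_Y=\eO(-1)^{\oplus2}$. So the indecomposable homogeneous bundle $\eU$ splits along all the translates of $Y$, and $\cEnd\eU$ is trivial along them.

The normal bundle is a quotient of $\eU_Y^\vee\otimes W$, so it is ample. In lemma \ref{lm:cd}, take $M=\PP(\Hom(\CC^2,W))$, let $P$ be the locus of injective maps, and $G=\mathrm{PGL}_2$. The lift $y\mapsto(v\mapsto v\otimes y)$ is a linear subspace, so $\cd(M\sm Y)=\dim M-d-1$. By \ref{def:p}(iii), $Y$ is $3^\pos$. For $d=3$, it is an ample subvariety of $\Gr(2;8)$.
\end{example}

\begin{example}\label{ex:sp}
Let $W=W'\oplus W''$ be an orthogonal sum of symplectic spaces, of dimensions $2k$ and $2$. Let $X=\spGr(k;W)$ be the Grassmannian of isotropic $k$-planes, and $Y=\LG(W')$ be the Lagrangian Grassmannian. The Pl\"ucker line bundle generates both Picard groups. The homogeneous bundle $\V=\eU^\perp/\eU$ is trivial along $Y$. For $k\ges2$ it does not split: otherwise it would be trivial, whereas $\ch_2(\V)=-2\ch_2(\eU)\neq0$.

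We check that $Y$ is $3^\pos$ for $k\ges3$. Its normal bundle $\eU^\vee\oplus\eU^\vee$ is globally generated, and the fibres of the map from the lines in $\eU\oplus\eU$ to $\PP(W'\oplus W')$ have dimension at most $d-k$. So it is $(d-k)$-ample, by \cite[Proposition 1.7]{so}.

Let $\overline{W''}$ be $W''$ with the opposite form. Take $M=\LG(W\oplus\overline{W''})$, and let $P$ consist of the Lagrangians which meet $\overline{W''}$ trivially; its complement has codimension $k+1$. A point of $P$ amounts to an isotropic $k$-plane $I\subset W$ with a symplectic isomorphism $I^\perp/I\cong W''$. So $P\to X$ is a principal $\mathrm{SL}_2$-bundle, and $Y$ lifts to the locus of Lagrangians containing the diagonal plane $\Delta\subset W''\oplus\overline{W''}$.

In a symplectic space of dimension $2l$, the Lagrangians not containing a vector $v\neq0$ form an $\mathbb A^l$-bundle over $\LG(v^\perp/v)$. Let $Y_1\subset M$ consist of those which contain a fixed line of $\Delta$. Then $\cd(M\sm Y_1)\les\dim M-k-2$ and $\cd(Y_1\sm Y)\les\dim Y_1-k-1$. The local cohomology sequence along $Y_1\sm Y$ gives
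$$\cd(M\sm Y)\les\max\{\cd(M\sm Y_1),\ \cd(Y_1\sm Y)+\codim Y_1\}\les\dim M-k-1,$$
and lemma \ref{lm:cd} applies.
\end{example}

\begin{remark}
For $k=2$, example \ref{ex:sp} is a non-split bundle on $\spGr(2;6)$ which is trivial along every standard $\spGr(2;4)$. So the reduction to $\spGr(2;4)$ stated in \cite[\S7.2]{hal} needs a correction. For $u\ges2$ and even $w\ges2u+2$, theorem \ref{thm:split} shows that any standard $\spGr(2;6)\subset\spGr(u;w)$ tests the splitting. Indeed, \ref{def:adm}(b) holds, and on both varieties $H^2$ and $H^4$ have the bases $c_1(\eU)$ and $c_1(\eU)^2,c_2(\eU)$.
\end{remark}

\subsection{Successive extensions}

Without \eqref{H}, even the weak conclusion \ref{thm:split}(iii) can fail for $\rho>1$, however large $p$ is.

\begin{example}
Let $X$ be the blow-up of $X_0=\PP^a\times\PP^a$, $a\ges3$, at two points, with exceptional divisors $D_1,D_2$. Let $Y$ be a smooth ample divisor. Put $L_0=\eO(1,-1)$ and $L=L_0(-bD_1+bD_2)$. For $b\gg0$, there are non-zero sections $\phi_1$ of $L(D_1)|_{D_1}$ and $\phi_2$ of $L^{-1}(D_2)|_{D_2}$ which vanish along $Y$. Define the rank two bundle $\V$ as the kernel of
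$$
L(D_1)\oplus\eO(D_2)\to L(D_1)|_{D_1}\oplus\eO(D_2)|_{D_2},\qquad(s_1,s_2)\mapsto(s_1-\phi_1s_2,\ s_2-\phi_2s_1).
$$
Then $\V_Y\cong L_Y\oplus\eO_Y$. We claim that $\V$ has no line subbundle.

Such a subbundle gives a line subbundle $N$ of $L_0\oplus\eO$ outside two points of $X_0$. It extends to a subbundle on $X_0$, because sections of rank two bundles on $X_0$ have no isolated zeros. Then $c_1(N)\,(c_1(L_0)-c_1(N))=0$, so $N$ is isomorphic to $L_0$ or to $\eO$. As $H^0(L_0^{\pm1})=0$, it is one of the two summands.

If $t$ is a local equation of $D_1$, then $\V$ has the local basis $(t,0),(\phi_1,1)$. The saturation of the second summand is generated by $(0,t)=t(\phi_1,1)-\phi_1(t,0)$, which vanishes along $D_1\cap Y\neq\emptyset$. In the same way, the first summand fails to be a subbundle along $D_2\cap Y$.
\end{example}

\end{document}
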